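# Elementary linear logic without type fixpoints: logarithmic space, transducers and the exponential hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what second-order elementary logic computes at fixed exponential depth when it has no recursive types. We prove the conjecture of Nguyễn and Pradic that its depth-two queries on finite structures are exactly deterministic logarithmic space, with no restriction on impredicative polymorphism. In the elementary affine λ-calculus, we show that the types Str ⊸ Str and !Str ⊸ !Str give exactly the regular and the comparison-free polyregular functions. We also show that at every greater depth, type fixpoints are unnecessary for Baillot's characterization of the exponential hierarchy. The upper bounds rest on a model of polymorphism in domains of bounded height, and on a logarithmic-space algorithm for least fixed points on a path.

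## 1. Introduction

Light logics bound the running time of a program through the nesting depth of the modality ! [Gir98]. These bounds survive the addition of type fixpoints. Brunel and Madet [BM12] gave a depth-indexed realizability proof of this for a light affine language with guarded fixpoints and higher-order store.

We study the converse question: what do type fixpoints contribute? That is, what does the pure polymorphic logic compute at a given depth? Bounds on normalization that ignore types cannot answer this.

### Previous results

Write EAλ for the elementary affine λ-calculus without type fixpoints, and ELL₂ for second-order elementary linear logic. Definitions are in Section 2.

* **With fixpoints**, the type $!\mathrm{Str}\multimap{!^{k+2}}\mathrm{Bool}$ captures $k$-EXPTIME [Bai15, BDR18], and $!\mathrm{Str}\multimap{!^{k+1}}\mathrm{Str}$ captures $k$-FEXPTIME [Ngu19a]. Here $k\ge0$, and $k=0$ is polynomial time. Baillot asked whether the fixpoints are needed. Nguyễn [Ngu19a] showed that they are for $k=0$: in EAλ, the type $!\mathrm{Str}\multimap{!!}\mathrm{Bool}$ gives only the regular languages.
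* **On finite structures**, Nguyễn and Pradic [NP19] showed that the ELL₂ queries of type $\mathrm{Inp}\multimap{!!}\mathrm{Bool}$ lie between $\mathsf L$ and $\mathsf L^{\mathsf{UL}}\subseteq\mathsf{NL}$. They obtained exactly $\mathsf L$ by restricting existential witnesses, and conjectured that the restriction is unnecessary. Other linear type systems for $\mathsf L$ restrict polymorphism [Sch07] or omit it [Maz15].
* **For string functions**, the EAλ type $\mathrm{Str}\multimap\mathrm{Str}$ was known to contain all regular functions, and only linear-time, regularity-preserving functions [Ngu19c]. Exact characterizations of the regular and comparison-free polyregular functions were known for a linear λ-calculus without polymorphism [NNP20, Ngu21].

### New results

**Theorem A.** The queries computed by ELL₂ proofs of $\mathrm{Inp}\multimap{!!}\mathrm{Bool}$ are exactly those computable in deterministic logarithmic space.

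**Theorem B.** The EAλ terms of type $\mathrm{Str}_\Sigma\multimap\mathrm{Str}_\Omega$ compute exactly the regular functions $\Sigma^*\to\Omega^*$. Those of type $!\mathrm{Str}_\Sigma\multimap{!}\mathrm{Str}_\Omega$ compute exactly the comparison-free polyregular functions.

**Theorem C.** For every $k\ge1$, the EAλ terms of type $!\mathrm{Str}\multimap{!^{k+2}}\mathrm{Bool}$ decide exactly $k$-EXPTIME, and those of type $!\mathrm{Str}\multimap{!^{k+1}}\mathrm{Str}$ compute exactly $k$-FEXPTIME.

The new parts are the upper bounds in A and B and the lower bounds in C. Theorem A proves the Nguyễn–Pradic conjecture. Theorem C completes the answer to Baillot's question: fixpoints are needed at the polynomial level and at no other.

### Method

We use semantic evaluation, following [HK96, Ngu19b, NP19]. The coherence-space model used in [NP19] turns iteration into a search for a path, and so introduces nondeterminism.

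We instead interpret proofs as monotone maps and cut as feedback, as in the geometry of interaction of Abramsky and Jagadeesan [AJ94]. Values of abstract type are replaced by names, an idea familiar from operational accounts of parametricity [LL08]. By linearity, boundedly many names suffice, however large the witnesses are (Section 3). An iteration then becomes a system of equations on a path, over a domain of bounded height. We solve such systems in logarithmic space (Section 4).

## 2. The systems

We write $[n]=\{1,\dots,n\}$.

**ELL₂** is the one-sided sequent calculus of second-order classical linear logic, with multiplicatives, additives and units, whose exponential rules are promotion, contraction and weakening:

$$\frac{\vdash\Gamma,A}{\vdash ?\Gamma,!A}\qquad \frac{\vdash\Gamma,?A,?A}{\vdash\Gamma,?A}\qquad \frac{\vdash\Gamma}{\vdash\Gamma,?A}.$$

**EAL₂** is the intuitionistic system on $\multimap,!,\forall$ with the same promotion and contraction, and with weakening of arbitrary hypotheses. Reading $\Gamma\vdash A$ as $\vdash\Gamma^\perp,A$, we regard its proofs as one-sided proofs with general weakening. Each of them erases to an untyped λ-term.

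**EAλ** [BDR18; Ngu19a, §2] has terms $x$, $\lambda x.t$, $\lambda!x.t$, $t\,u$ and $!t$. It reduces by β and by $(\lambda!x.t)\,!u\to t[u/x]$. We write $\mathsf{let}\ !x=u\ \mathsf{in}\ t$ for $(\lambda!x.t)u$. Its typing rules impose the following restrictions.

* A variable bound by $\lambda$ occurs at most once, under no further !.
* A variable bound by $\lambda!$ may occur many times, each under exactly one further !.
* Types of $\lambda$-bound variables, and types used to instantiate quantifiers, may not begin with !.

A closed typed EAλ term gives an EAL₂ proof whose erasure is the term with every ! deleted. To obtain it, give each occurrence of a duplicable variable its own hypothesis, and contract after promotion.

We use two standard facts about ELL₂ and EAL₂ [Gir87, Gir98, DJ03, Bai15].

1. Every proof reduces to a cut-free proof by the usual cut-elimination steps.
2. There is a congruence $\approx$ on proofs that contains these steps, identifies the axiom on $!A$ with the promoted axiom on $A$, and separates distinct Booleans or words, also under promotions. For ELL₂, take equality in Girard's coherence-space model. For EAL₂, take βη-equality of erasures.

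**Words.** For a nonempty finite alphabet $\Sigma$, let

$$\mathrm{Str}_\Sigma=\forall X.\ !(X\multimap X)\multimap\cdots\multimap{!}(X\multimap X)\multimap{!}(X\multimap X),$$

with one argument $!f_a$ for each $a\in\Sigma$. The word $w$ is represented by $\lambda!\vec f.\,!(\lambda x.f_{w_1}(\cdots(f_{w_n}x)))$. We omit the subscript when $\Sigma=\{0,1\}$. In EAλ, $\mathrm{Bool}=\forall X.X\multimap X\multimap X$.

**Structures.** In ELL₂, let $\mathrm{Bool}=1\oplus1$, and let $\mathrm{Fin}_n=1\oplus\cdots\oplus1$ with $n$ summands. Fix a finite relational signature, including equality, with arities $r_j$. Following [NP19], put

$$\mathrm{List}=\forall X.\ !(\delta\multimap X\multimap X)\multimap{!}(X\multimap X),$$

$$\mathrm{Inp}=\exists\delta.\ !\mathrm{List}\otimes{!!}(\delta\multimap\delta\otimes\delta)\otimes{!!}(\delta\multimap1)\otimes\bigotimes_j{!!}(\delta^{\otimes r_j}\multimap\mathrm{Bool}).$$

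A structure on $[n]$, $n\ge1$, is represented by the witness $\mathrm{Fin}_n$, the Church list $1,\dots,n$, and proofs for copying, erasing and the relations. We call these last proofs the *primitives*. Each performs a case analysis on all its arguments and then gives the canonical proof of the result. A proof of $\mathrm{Inp}\multimap{!!}\mathrm{Bool}$ computes a query by cut elimination against this representation.

## 3. A model of polymorphism with bounded height

A *domain* is a finite product of flat posets $S_\bot$, where $S$ is any set. The *rank* $|x|$ of an element is its number of coordinates other than $\bot$. Two elements with a common upper bound have a join.

On a domain with $H$ factors, a monotone map $F$ reaches its least fixed point $\mu F$ after at most $H$ iterations from $\bot$. If $F(y)\le y$, then $\mu F\le y$. We also use two familiar principles.

* **Bekić's principle.** Nested least fixed points agree with the least solution of the simultaneous system. In particular, unknowns can be eliminated by substitution.
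* **Uniformity.** If $\varphi$ is monotone and strict, meaning $\varphi(\bot)=\bot$, and $\varphi F=F'\varphi$, then $\varphi(\mu F)=\mu F'$.

### Formulas

A valuation $\rho$ assigns a domain to every type variable. Dual formulas receive the same domain:

$$[\![X]\!]=\rho(X),\qquad [\![A\otimes B]\!]=[\![A]\!]\times[\![B]\!],\qquad [\![A\oplus B]\!]=[2]_\bot\times[\![A]\!]\times[\![B]\!].$$

We call the factor $[2]_\bot$ the *selector*. The units and all formulas $!A$ and $?A$ denote the one-point domain. Finally,

$$[\![\forall X.A]\!]\rho=[\![\exists X.A]\!]\rho=[\![A]\!]\rho[X:=[m]_\bot],$$

where $m$ counts the free occurrences of $X$ and $X^\perp$ in $A$ that are not under an exponential.

After reordering factors, $[\![A]\!]\rho[X:=D]=C\times D^m$, with $C$ independent of $D$. Capture-avoiding substitution does not change the number $m$ attached to a quantifier. Hence

$$[\![A[B/X]]\!]\rho=[\![A]\!]\rho[X:=[\![B]\!]\rho].$$

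For $d\in D^m$ and $\nu\in[m]_\bot^m$, put $d\circ\nu=(d_{\nu_1},\dots,d_{\nu_m})$, where $d_\bot=\bot$. This is monotone in both arguments. Put $\iota=(1,\dots,m)$.

### Proofs

Let $[\![\Gamma]\!]$ be the product of the domains of the formulas in $\Gamma$. A proof $\pi$ of $\vdash\Gamma$ denotes a monotone map $[\![\pi]\!]\rho:[\![\Gamma]\!]\rho\to[\![\Gamma]\!]\rho$. Each formula is thus a *port*, with one input and one output. The rules, including general weakening, are interpreted as follows.

* **Axiom:** $(a,b)\mapsto(b,a)$.
* **Cut** of $f$ on $G\times D$ with $g$ on $G'\times D$: send $(\gamma,\eta)$ to $(f_1(\gamma,b),g_1(\eta,a))$, where $(a,b)$ is the least solution of $a=f_2(\gamma,b)$, $b=g_2(\eta,a)$.
* **Tensor:** the product of the two maps.
* **Par, bottom and contraction:** the map of the premise, up to one-point factors.
* **One, top and promotion:** the constant map $\bot$.
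* **Weakening:** $(\gamma,a)\mapsto(f(\gamma),\bot)$.
* **$\oplus_i$:** output $i$ on the selector, run the premise on the context and summand $i$, and output $\bot$ on the other summand.
* **With:** if the selector input is $\bot$, output $\bot$ everywhere. If it is $i$, run premise $i$ on the context and component $i$, and output $\bot$ elsewhere.
* **$\forall X$:** the map of the premise at $\rho[X:=[m]_\bot]$.
* **$\exists X$ with witness $B$:** put $D=[\![B]\!]\rho$. The premise denotes a map $f$ on $Z\times D^m$, where $Z$ collects all other factors. The conclusion denotes the map on $Z\times[m]_\bot^m$ given by

$$(z,\nu)\longmapsto\big(f_1(z,d\circ\nu),\ \iota\big),\qquad\text{where $d$ is least with } d=f_2(z,d\circ\nu).$$

So an existential proof keeps its values of type $B$ private and sends out their names. Its partner answers with names, which tell it how to connect these private ports to one another.

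Each operation is monotone in the maps of the premises. By induction on proofs,

$$[\![\pi[B/X]]\!]\rho=[\![\pi]\!]\rho[X:=[\![B]\!]\rho].\tag{1}$$

A family $\varphi$ of strict monotone maps $\varphi_X:\rho(X)\to\rho'(X)$ induces a strict monotone map $\varphi_\Gamma:[\![\Gamma]\!]\rho\to[\![\Gamma]\!]\rho'$. It applies $\varphi_X$ at the free occurrences of $X$ and $X^\perp$, and fixes selectors and names.

**Lemma 1 (naturality).** $\varphi_\Gamma\circ[\![\pi]\!]\rho=[\![\pi]\!]\rho'\circ\varphi_\Gamma$.

*Proof.* We use induction on $\pi$, for all $\rho,\rho',\varphi$. Cut follows from uniformity. For $\forall X$, apply the induction hypothesis with $\varphi_X$ replaced by the identity of $[m]_\bot$.

For $\exists X$, let $\psi$ be the induced map on $Z$. By induction, $\psi\times\varphi_B^m$ intertwines the two maps $f,f'$ of the premise. Strictness gives $\varphi_B^m(d\circ\nu)=\varphi_B^m(d)\circ\nu$. So $\varphi_B^m$ intertwines the maps $d\mapsto f_2(z,d\circ\nu)$ and $d'\mapsto f'_2(\psi z,d'\circ\nu)$. By uniformity it relates their least fixed points, and the claim follows.

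The other rules only rearrange coordinates, read or write selectors, and output $\bot$. These operations commute with the induced maps. ∎

**Lemma 2 (routing).** Let $\pi$ prove $\vdash\Gamma$, and write $[\![\Gamma]\!]\rho[X:=D]=Z\times D^m$. There are monotone maps $\kappa:Z\to Z$ and $\tau:Z\to[m]_\bot^m$ such that, for every domain $D$,

$$[\![\pi]\!]\rho[X:=D]\,(z,d)=(\kappa(z),\ d\circ\tau(z)).$$

*Proof.* Define $(\kappa(z),\tau(z))=[\![\pi]\!]\rho[X:=[m]_\bot]\,(z,\iota)$. Apply Lemma 1 to the strict monotone map $[m]_\bot\to D$ given by $i\mapsto d_i$. ∎

**Proposition 3 (soundness).** If $\pi$ reduces to $\pi'$ by cut elimination, then $[\![\pi]\!]\ge[\![\pi']\!]$ pointwise.

*Proof.* By monotonicity, it suffices to consider one step at the root.

*Axioms, multiplicatives and additives.* Axiom steps and principal multiplicative steps give equalities by Bekić's principle. In a principal additive cut the selector is constantly $i$, so the equations are those of the cut with premise $i$.

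*Commutations.* Consider commuting a cut past a with rule. If the selector input is defined, the two sides agree. Otherwise the reduct outputs $\bot$. Commuting past a top rule also gives the constant $\bot$. All other commutations outside promotions, including those with a cut or an existential rule, only change the order in which the same equations are solved. Eigenvariables are renamed as usual.

*Exponentials and weakening.* All ports of a promotion have one-point domains. So cutting against a promotion, and duplicating, erasing or merging promotions, has no effect on the denotation. When a general weakening erases the other premise of a cut, the reduct outputs $\bot$ on that premise's context and is unchanged elsewhere.

*Quantifiers.* Let the existential premise prove $\vdash\Gamma,A[B/X]$ and denote $f$ on $[\![\Gamma]\!]\times C\times D^m$, where $D=[\![B]\!]$. Let the universal premise $\sigma$ prove $\vdash\Delta,A^\perp$, and let $\kappa,\tau$ be its maps from Lemma 2. Fix external inputs $\gamma,\eta$, and call the external outputs $\gamma',\eta'$.

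Before the step, the existential side sends the constant $\iota$. The system is therefore

$$(\gamma',c,d)=f(\gamma,c',d\circ\nu),\qquad(\eta',c')=\kappa(\eta,c),\qquad\nu=\tau(\eta,c).$$

After the step, the cut is against $\sigma[B/X]$. By (1) and Lemma 2, the system is

$$(\gamma',c,d)=f(\gamma,c',d'),\qquad(\eta',c')=\kappa(\eta,c),\qquad d'=d\circ\tau(\eta,c).$$

Eliminating $\nu$ from the first and $d'$ from the second gives the same system. ∎

The inequality suffices for reading results, because defined elements of a flat poset are maximal. In particular, if a proof of $\vdash1\oplus1$ reduces to the $i$-th Boolean, its denotation outputs $i$ on the selector.

## 4. Least fixed points on a path

**Theorem 4.** Let $D$ be a domain with $H$ factors, whose elements are stored coordinatewise in $s$ bits. Let $F_1,\dots,F_n:D\times D\to D$ be monotone, and let $x_0,x_{n+1}\in D$ be given. Any component of the least solution of

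$$x_i=F_i(x_{i-1},x_{i+1})\qquad(1\le i\le n)$$

can be computed deterministically in space $O((H+1)(s+\log(n+1)))$, plus the space for one evaluation of an $F_i$.

Information may change direction along the path many times, and we cannot store the intermediate values. We therefore recurse on rank.

*Proof.* A *window* $W=(l,a;r,b)$ consists of positions $0\le l<r\le n+1$ and values $a,b\in D$. Its *interior* is $\{q:l<q<r\}$. Let $x^W$ be the least solution of the equations at interior positions, with $x^W_l=a$ and $x^W_r=b$. We use the following observation.

> (∗) Suppose a window $V$ lies within $W$, and its boundary values are at most the corresponding values of $x^W$. Then $x^V\le x^W$ on $V$.

Indeed, the restriction of $x^W$ to the interior of $V$ is a prefixed point of the system for $V$.

We construct deterministic procedures $\mathrm{Test}_k$ and $\mathrm{Val}_k$. The call $\mathrm{Test}_k(W)$ returns one of two answers:

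* *solved*, in which case $\mathrm{Val}_k(W,q)=x^W_q$ for every interior $q$;
* a pair $(j,v)$ with $j$ interior, $v\le x^W_j$ and $|v|\ge k$.

For $k=0$, return *solved* if the interior is empty, and $(l+1,\bot)$ otherwise.

Suppose the procedures for $k$ are given. They determine a binary tree of windows with root $W$. A node $V$ is a leaf if $\mathrm{Test}_k(V)$ returns *solved*. If it returns $(j,v)$, split $V$ at $j$ and give both children the boundary value $v$ there. Children are strictly shorter, so the tree is finite.

Every interior position $q$ of $W$ is either the splitting position of exactly one node, or interior to exactly one leaf $V$. In the first case let $y_q$ be the value $v$ used at that split. In the second let $y_q=x_q^V$. Put $y_l=a$ and $y_r=b$. Then:

1. $y\le x^W$, by (∗) and induction down the tree;
2. $y_q=F_q(y_{q-1},y_{q+1})$ whenever $q$ is interior to a leaf;
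3. $|y_q|\ge k$ whenever $q$ is a splitting position.

The procedure $\mathrm{Val}_{k+1}(W,q)$ computes $y_q$. It walks down from the root, always taking the child that contains $q$. It stops when $q$ is the splitting position, or at a leaf, where it calls $\mathrm{Val}_k$. It never goes back up, so it stores only the current window.

The procedure $\mathrm{Test}_{k+1}(W)$ checks, for each interior $q$ in turn, whether

$$F_q(y_{q-1},y_{q+1})\le y_q.$$

If all checks succeed, $y$ is a prefixed point, so $x^W\le y$. By item 1, $y=x^W$, and the procedure returns *solved*.

Otherwise let $q$ be the first failure. By item 2 it is a splitting position. By item 1 and monotonicity, both $y_q$ and $F_q(y_{q-1},y_{q+1})$ are at most $x_q^W$. Their join $v$ therefore exists, and $y_q<v\le x_q^W$. By item 3, $|v|\ge k+1$. The procedure returns $(q,v)$.

No element has rank $H+1$. So $\mathrm{Test}_{H+1}$ always returns *solved*, and $\mathrm{Val}_{H+1}$ computes the least solution. Each level of the recursion stores a constant number of positions and elements of $D$, which gives the space bound. ∎

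## 5. From proofs to iteration programs

This section isolates the part of a proof that depends on the input. It follows the syntactic analyses of [Ngu19a, NP19], and applies to both ELL₂ and EAL₂.

Let $I$ be $\mathrm{List}$ or $\mathrm{Str}_\Sigma$. Both have the form

$$I=\forall X.\ !S_1(X)\multimap\cdots\multimap{!}S_p(X)\multimap{!}(X\multimap X).$$

An *input* $\ell$ is a Church word $w$ of length $n$, or the list $1,\dots,n$. In the list case, $\mathrm{Fin}_n$ is substituted for $\delta$ whenever a proof is applied to the input. Cut elimination gives

$$\ell[A]\ !s_1\cdots{!}s_p\ \approx\ !(t_1\circ\cdots\circ t_n),\tag{2}$$

where $t_i$ is $s_{w_i}$ for a word, and $s_1$ applied to $i$ for the list.

Fix formulas $P_1,\dots,P_r$. All types of programs below have $\delta$ as their only possible free variable. *Programs* are generated by three rules.

* The hypothesis $z_i$ is a program of type $P_i$.
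* If $\sigma$ proves $\vdash A_1^\perp,\dots,A_k^\perp,B$ with $k\ge0$, and $e_i:A_i$, then $\sigma(e_1,\dots,e_k):B$.
* If $e_i:S_i(A)$ for $i\in[p]$, then $\mathrm{It}_A(e_1,\dots,e_p):A\multimap A$.

Hypotheses may be reused. The *nesting* of a program is its maximum number of nested occurrences of $\mathrm{It}$.

Given $\ell$ and proofs $\theta_i$ of $\vdash P_i$, a program unfolds to a proof $e[\ell,\theta]$. The three rules become, respectively, $\theta_i$, cuts against $\sigma$, and the composite $t_1\circ\cdots\circ t_n$. In EAL₂ we also allow $\theta_i$ to be a non-logical axiom, erased to the free variable $z_i$.

**Lemma 5.** Let $\pi$ prove

$$\vdash I^\perp,\dots,I^\perp,\ ?P_1^\perp,\dots,?P_r^\perp,\ !B,$$

with $N$ copies of $I^\perp$ and no free variable other than $\delta$. There is a program $e:B$ of nesting at most $N$ such that, for all $\ell$ and $\theta$,

$$\pi(\ell,\dots,\ell,!\theta_1,\dots,!\theta_r)\approx{!}e[\ell,\theta].$$

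*Proof.* Take $\pi$ cut-free, and substitute $\delta$ for any other free variables in it. Put

$$I_{A,j}={!}S_{j+1}(A)\multimap\cdots\multimap{!}S_p(A)\multimap{!}(A\multimap A).$$

Call $I^\perp$ and the formulas $I_{A,j}^\perp$ with $j<p$ *pending*. Call a sequent *simple* if each of its formulas is pending or begins with ? or !.

A cut-free proof of a simple sequent ends in one of these rules:

* an axiom $\vdash ?A^\perp,!A$, or a promotion;
* a weakening or a contraction;
* an existential rule on $I^\perp$;
* a tensor rule on $I_{A,j}^\perp={!}S_{j+1}(A)\otimes I_{A,j+1}^\perp$.

Except in a promotion, the premises are simple.

By induction, every provable simple sequent contains a !-formula. In the tensor case it comes from the context of the second premise. Consequently, if the conclusion has exactly one !-formula, so does each premise outside promotions, and a tensor rule sends that formula to its second premise.

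We prove a more general claim for simple sequents with exactly one !-formula $!B$. Assign an argument to each other formula:

* $\ell$ to $I^\perp$;
* $\ell[A]\,!e_1\cdots{!}e_j$ to $I_{A,j}^\perp$;
* $!e_0$ to $?C^\perp$.

Here the $e_i$ are programs of the appropriate types, standing for their unfoldings. Suppose they have nesting at most $d$, and that there are $N$ pending formulas. We claim that the cut against these arguments is $\approx{!}e[\ell,\theta]$, for a program $e$ independent of $\ell,\theta$ and of nesting at most $d+N$.

We use induction on the proof. An axiom returns its argument. A promotion of $\sigma$ returns $\sigma$ applied to the programs assigned to its context. Weakening drops an argument, and contraction repeats one. An existential rule with witness $A$ replaces $\ell$ by $\ell[A]$.

For a tensor rule, let the two contexts contain $N_1$ and $N_2$ pending formulas, so $N=N_1+N_2+1$. The first premise yields a program $e_{j+1}$ of nesting at most $d+N_1$. If $j+1<p$, apply the induction hypothesis to the second premise with argument $\ell[A]\,!e_1\cdots{!}e_{j+1}$. If $j+1=p$, use the argument $!\mathrm{It}_A(e_1,\dots,e_p)$, as justified by (2). In both cases the result has nesting at most $d+N$. ∎

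**Removing an outer box.** A cut-free proof of $\vdash ?\Gamma,!C$ consists, after expanding an axiom if necessary, of one promotion followed by weakenings and contractions. The premise of that promotion is a proof $\pi_1$ of $\vdash\Gamma',C$, where $\Gamma'$ lists members of $\Gamma$, possibly with repetitions. Applying the original proof to promoted arguments is thus equivalent to promoting the application of $\pi_1$ to copies of their contents.

**Denotation of a program.** Choose a domain $D$ for $\delta$ and a monotone map for each hypothesis. For lists, also choose elements $d_1,\dots,d_n\in D$. We define a map $\langle e\rangle$ for each program.

For a hypothesis, it is the chosen map. For $\sigma(\vec e)$, it is $[\![\sigma]\!]$ cut against the maps $\langle e_i\rangle$.

For $\mathrm{It}_A(\vec e)$, define maps $f_i$ on $[\![A]\!]^2$. For a word, $f_i=\langle e_{w_i}\rangle$. For a list, $f_i$ is $\langle e_1\rangle$ with input $d_i$ at its first port, the output of that port being dropped. Name the two coordinates *arg* and *res*. On input $(a,b)$, take the least solution of

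$$x_i=f_i(x_{i+1}^{\rm res},x_{i-1}^{\rm arg})\quad(1\le i\le n),\qquad x_0=(b,\bot),\quad x_{n+1}=(\bot,a),\tag{3}$$

and output $(x_n^{\rm arg},x_1^{\rm res})$.

When the choices are the denotations of the actual type, hypotheses and list elements, (1) and Bekić's principle give $\langle e\rangle=[\![e[\ell,\theta]]\!]$.

## 6. Proof of Theorem A

### Upper bound

Fix a proof of $\mathrm{Inp}\multimap{!!}\mathrm{Bool}$, and let $P_1,\dots,P_r$ be the types of the primitives. Cut it against the generic proof that assembles Inp from its components, with witness $\delta$. This gives a proof of

$$\vdash ?\mathrm{List}^\perp,\ ??P_1^\perp,\dots,??P_r^\perp,\ !!\mathrm{Bool}.$$

Eliminate cuts, remove the outer box and apply Lemma 5. We obtain a fixed program $e:\mathrm{Bool}$ such that, on every structure, the answer to the query is the normal form of $e[\ell,\theta]$. By Proposition 3, the answer is the selector output of $[\![e[\ell,\theta]]\!]$.

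There are finitely many structures with $n=1$, so assume $n\ge2$.

**Step 1: making the data domain flat.** The height of $[\![\mathrm{Fin}_n]\!]$ grows with $n$, so we replace it by $[n]_\bot$. The $i$-th canonical proof of $\mathrm{Fin}_n$ denotes a constant map, with value $c_i$, say. Define a strict monotone map

$$\varphi:[n]_\bot\to[\![\mathrm{Fin}_n]\!],\qquad\varphi(i)=c_i.$$

Consider the denotation of a primitive, with argument inputs in the image of $\varphi$. It outputs $\bot$ on its argument ports. If an argument is $\bot$, a with rule blocks and the whole output is $\bot$. Otherwise it outputs the code of the result.

Now interpret $\delta$ by $[n]_\bot$, with $d_i=i$. Interpret each primitive by the map that outputs $\bot$ on its argument ports and computes its result strictly in all arguments. Call this the *flat interpretation*. By the previous paragraph, $\varphi$ intertwines the two interpretations of each primitive.

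By Lemma 1, it also intertwines the two interpretations of each proof $\sigma$ occurring in $e$. By uniformity, this property passes through cuts and through (3). Since $\varphi_{\mathrm{Bool}}$ is the identity, the flat interpretation of $e$ gives the correct answer.

**Step 2: evaluating in logarithmic space.** The program $e$ and the proofs in it are fixed. So every domain arising in their flat interpretation has a bounded number of factors, each equal to $[n]_\bot$ or of constant size. Its elements occupy $O(\log n)$ bits.

For each fixed proof $\sigma$, the map $[\![\sigma]\!]$ is computable in space $O(\log n)$. This follows by induction on $\sigma$, since the fixed points in cut and existential rules are reached in a bounded number of iterations.

We now show by induction that $\langle e'\rangle$ is computable in space $O(\log n)$ for every subprogram $e'$ of $e$.

* A primitive copies an element, erases it, or looks up a tuple in the input.
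* For $\sigma(\vec e)$, there are boundedly many cuts, each solved by boundedly many iterations.
* For $\mathrm{It}_A(\vec e)$, apply Theorem 4 to (3). The domain $[\![A]\!]^2$ has $H=O(1)$ and $s=O(\log n)$. The maps $f_i$ are computable in logarithmic space, uniformly in $i$, by induction.

Hence the query is in $\mathsf L$.

### Lower bound

This direction is due to [NP19]; we include a short argument.

Call the types built from $\delta,1,\otimes,\oplus$ *data types*. Programs can copy and erase all data. The functions between data types defined by programs therefore include the relations, and are closed under composition, pairing, case distinction and folds over the list.

Use $1\oplus\delta$ as a counter ranging over $\{0,\dots,n\}$. Equality of counters is definable. So is successor modulo $n+1$: a fold visits $n,\dots,1$, remembers the previously visited element (initially $0$), and records it on meeting the argument. On argument $0$, return the last element visited.

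A logarithmic-space machine is simulated by a finite control with finitely many such counters, which can be reset, incremented, compared and passed to the relations. Its transition function $F$ is thus definable. A fold turns $F$ into $F^{2n}$, so $k$ nested folds give $F^{(2n)^k}$. For a suitable fixed $k$, this runs the machine until it halts.

Finally, by induction, a program of type $B$ yields a proof of $!B$ from copies of List and the $!P_i$. One more promotion, followed by structural rules and unpacking of Inp, gives the required proof. ∎

## 7. Proof of Theorem B

The *regular functions* are those computed by deterministic two-way transducers. Allowing the transducer to test monadic second-order (MSO) properties of its current position does not enlarge the class [EH01].

Given $g:\Sigma^*\to\Lambda^*$ and functions $u_\lambda:\Sigma^*\to\Omega^*$ for $\lambda\in\Lambda$, their *composition by substitution* is

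$$w\longmapsto u_{\lambda_1}(w)\cdots u_{\lambda_t}(w),\qquad\text{where }g(w)=\lambda_1\cdots\lambda_t.$$

The *comparison-free polyregular* (cfp) functions are the closure of the regular functions under this operation [NNP21]. Both classes are closed under concatenation and under case distinction on regular languages. For cfp functions, these are special cases of composition by substitution.

### Lower bounds

Every regular function has an EAλ term of type $\mathrm{Str}_\Sigma\multimap\mathrm{Str}_\Omega$ [Ngu19c]. Promotion gives one of type $!\mathrm{Str}_\Sigma\multimap{!}\mathrm{Str}_\Omega$.

The term

$$\lambda s.\lambda s_1\cdots\lambda s_{|\Lambda|}.\lambda!\vec f.\ s\,(s_1\,!\vec f)\cdots(s_{|\Lambda|}\,!\vec f)$$

substitutes the words $s_i$ for the letters of $s$. Promoting it and sharing the input shows that the functions of type $!\mathrm{Str}\multimap{!}\mathrm{Str}$, over arbitrary alphabets, are closed under composition by substitution.

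### Upper bounds

Pass to EAL₂. For the type $!\mathrm{Str}_\Sigma\multimap{!}\mathrm{Str}_\Omega$, remove the outer box. In both cases we then have a proof of $\mathrm{Str}_\Omega$ from $N$ copies of $\mathrm{Str}_\Sigma$, and $N=1$ for the type $\mathrm{Str}_\Sigma\multimap\mathrm{Str}_\Omega$.

Instantiate the output at $\delta$, move its arguments into the context, and apply Lemma 5. We get a program $e:\delta\multimap\delta$ of nesting at most $N$, with hypotheses $z_b:\delta\multimap\delta$ for $b\in\Omega$. If the output on $w$ is $u$, the erasure of $e[w,z]$ is βη-equal to $\lambda x.z_{u_1}(\cdots(z_{u_t}x))$.

**Reading the output.** Interpret $\delta$ by the flat domain $D=(\Omega^*)_\bot$. Interpret $z_b$ by $(x,y)\mapsto(\bot,b\cdot x)$, where $b\cdot\bot=\bot$. We claim that $\langle e\rangle$ on input $(\varepsilon,\bot)$ outputs $u$ at its result port.

Regard each occurrence of a $z_b$ in $e[w,z]$ as a separate hypothesis, and eliminate cuts. The resulting proof contains only the formulas $\delta$ and $\delta\multimap\delta$. It uses only axioms, weakening and the two rules for $\multimap$. Connect its function hypotheses to the prefixing maps. By induction on these rules, its result port carries the value of its λ-term on the strings entering at its argument and its hypotheses of type $\delta$. Here that value is $u$. Proposition 3 and the flatness of $D$ prove the claim.

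**Tables.** Every domain of a program type has the form $K\times D^m$ with $K$ finite. We call $K$ the *control* part. A *table* on it consists of:

* a *shape* $(\kappa,\tau)$, with $\kappa:K\to K$ monotone and $\tau:K\to[m]_\bot^m$;
* *labels* $u(c,j)\in\Omega^*$, for $c\in K$ and $j\in[m]$.

It describes the map

$$(c,d)\longmapsto\Big(\kappa(c),\ \big(u(c,j)\cdot d_{\tau(c)_j}\big)_{j\in[m]}\Big).$$

A given type has finitely many shapes. The maps for the $z_b$ have tables. By Lemma 2, every $[\![\sigma]\!]$ has a table with empty labels.

A network of monotone maps with tables, connected by cuts, again has a table. To see this, fix the external control input. The control equations do not involve strings, so by Bekić's principle we can solve them first. Each string output of a component is then either $\bot$ or a label prefixed to one of its string inputs. That input is external or is an output of another component.

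Starting at an external output, follow these dependencies. If the walk reaches an external input, that input gives the entry of $\tau$, and the label is the concatenation of the labels encountered. If the walk meets $\bot$ or cycles, the least solution there is $\bot$; we take the entry $\bot$ and the empty label. The walk and the resulting shape depend only on the network and the shapes of its components.

**Claim.** For every program $e'$, the map $\langle e'\rangle$ has a table for each input $w$, such that:

1. each shape occurs on a regular set of words $w$;
2. each label is a cfp function of $w$;
3. the labels are constant if $e'$ has nesting $0$, and regular if it has nesting at most $1$.

*Proof.* We use induction on $e'$. Hypotheses are immediate.

For $\sigma(\vec e)$, distinguish the finitely many tuples of shapes of $\vec e$. Each occurs on a regular set. On that set, the resulting shape is fixed, and each label is a fixed concatenation of labels of $\vec e$. At nesting $0$, nothing depends on $w$.

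For $\mathrm{It}_A(\vec e)$, again fix a tuple of shapes. Also fix an external control input and an external string output. Let $\Lambda$ have one letter for each label of each $e_a$. For an arbitrary word $v$, consider the chain (3) with these shapes.

A solution of its control equations is a labelling of the positions of $v$ by a finite set, subject to local constraints. Being the least solution is expressed by quantifying over all other such labellings. So the least solution is MSO-definable.

The dependency walk is therefore a deterministic two-way walk on $v$ with MSO tests. Its state records the current port, and at each step it emits the name of a label. Whether and where it exits is MSO-definable. This proves item 1.

The emitted word, taken to be empty if the walk does not exit, is a regular function $g:\Sigma^*\to\Lambda^*$. On the regular set where $\vec e$ has the chosen shapes, the required label is $g(w)$ with each letter replaced by the corresponding label of $\vec e$ at $w$. This is composition by substitution, which proves item 2.

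At nesting $1$ the substituted labels are constant, so the result is regular. This proves item 3. ∎

The output $u$ is one fixed entry among the labels of $\langle e\rangle$. Both upper bounds follow. ∎

## 8. Proof of Theorem C

The upper bounds hold even with fixpoints [BDR18, Ngu19a]. For the lower bounds, we use one iteration to build a large tape *type*, hidden behind an existential quantifier. An iteration one level deeper runs a machine on that tape.

We use the standard encodings

$$A\otimes B=\forall X.(A\multimap B\multimap X)\multimap X,\qquad \mathrm{Nat}=\forall X.\,!(X\multimap X)\multimap{!}(X\multimap X),$$

and represent finite sets by types of projections $\forall X.X\multimap\cdots\multimap X$. No quantifier below is instantiated by a type beginning with !.

A closed term $t:A_1\multimap\cdots\multimap A_r\multimap B$ lifts by promotion to a term $t^{(j)}:{!^j}A_1\multimap\cdots\multimap{!^j}A_r\multimap{!^j}B$ [BDR18]. For closed terms $F:T\multimap T$ and $b:T$, put

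$$\mathsf{iter}(F,b)=\lambda n.\ \mathsf{let}\ !g=n\,!F\ \mathsf{in}\ !(g\,b)\ :\ \mathrm{Nat}\multimap{!}T.$$

It sends the numeral $m$ to $!(F^m b)$.

Let $E_0(x)=x$ and $E_{j+1}(x)=2^{E_j(x)}$. Fix $k\ge1$ and a function in $k$-FEXPTIME. Take a Turing machine for it with one work tape, initially holding the input, and a write-only output. Its halting state is idle. Choose a polynomial $p$ with natural coefficients such that $E_k(p(n))$ exceeds $n+1$ plus the running time. Let Sym and $Q$ be the finite types of its symbols and states, and let $\square$ be the blank.

### Allocating the tape

Define

$$\mathrm{Rot}_\beta=(\mathrm{Sym}\otimes\beta)\multimap(\mathrm{Sym}\otimes\beta),$$

$$\mathrm{Mem}=\forall\gamma.\ (\forall\beta.\ !\beta\multimap{!}\mathrm{Rot}_\beta\multimap{!}\mathrm{Rot}_\beta\multimap\gamma)\multimap\gamma.$$

A *memory of size $M$* is a package $\lambda c.\,c\,!z\,!L\,!R$ whose hidden type $\beta$ is a tensor of $M$ copies of Sym, where $z$ is all blank and

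$$L(a,x_1\cdots x_M)=(x_M,\ a\,x_1\cdots x_{M-1}),\qquad R(a,x_1\cdots x_M)=(x_1,\ x_2\cdots x_M\,a).$$

So $\mathrm{Sym}\otimes\beta$ is a circular tape with $M+1$ cells, whose first component is under the head. The maps $L$ and $R$ move the head.

A memory $\mathsf{base}$ of size $1$ has $\beta=\mathrm{Sym}$ and $z=\square$, with both moves equal to the swap. Define

$$\mathsf{double}=\lambda m.\lambda c.\ m\,\big(\lambda!z.\lambda!L.\lambda!R.\ c\ !(z\otimes z)\ !L'\ !R'\big),$$

where $c$ is instantiated at $\beta\otimes\beta$, and

$$L'(a,(x,y))=\mathsf{let}\ (b,x')=L(a,x)\ \mathsf{in}\ \mathsf{let}\ (a',y')=L(b,y)\ \mathsf{in}\ (a',(x',y')),$$

$$R'(a,(x,y))=\mathsf{let}\ (b,y')=R(a,y)\ \mathsf{in}\ \mathsf{let}\ (a',x')=R(b,x)\ \mathsf{in}\ (a',(x',y')).$$

The only repeated variables are $z,L,R$, and each occurs under exactly one !. Hence $\mathsf{double}:\mathrm{Mem}\multimap\mathrm{Mem}$. Reading $(x,y)$ as the concatenation $xy$, we see that it turns a memory of size $M$ into one of size $2M$. Therefore

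$$\mathsf{alloc}=\mathsf{iter}(\mathsf{double},\mathsf{base}):\mathrm{Nat}\multimap{!}\mathrm{Mem}$$

sends $m$ to a memory of size $2^m$.

### Running the machine

Suppose that $L,R:\mathrm{Rot}_\beta$ and $f_0,f_1:\alpha\multimap\alpha$ are available for repeated use. For $a\in\{0,1\}$, let $W_a:\mathrm{Rot}_\beta$ move left and then write $a$. Applied to a sufficiently long blank tape, $W_{w_1}\circ\cdots\circ W_{w_n}$ writes $w$ and leaves the head at its start.

Let $\mathrm{Conf}=Q\otimes(\mathrm{Sym}\otimes\beta)\otimes(\alpha\multimap\alpha)$. Its last component accumulates the output. A term $\mathsf{step}:\mathrm{Conf}\multimap\mathrm{Conf}$ unpacks $(q,(a,x),o)$, uses the projections $q$ and $a$ to select a branch, and applies that branch to $x$ and $o$.

The branch for a transition is $\lambda x.\lambda o.\,(q',V(a',x),o')$. Here $V$ is $L$, $R$ or the identity, and $o'$ is $o\circ f_b$ if the transition prints $b$, and $o$ otherwise. The branches share no linear variable, so this term is typable.

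Let $\mathsf{out}$ project onto the last component. Define $\mathsf{run}:\mathrm{Str}\multimap\mathrm{Nat}\multimap\mathrm{Mem}\multimap\mathrm{Str}$ by

$$\begin{aligned}\mathsf{run}=\lambda s.\lambda t.\lambda m.\ m\,\big(&\lambda!z.\lambda!L.\lambda!R.\lambda!f_0.\lambda!f_1.\\ &\mathsf{let}\ !g=s\,!W_0\,!W_1\ \mathsf{in}\ \mathsf{let}\ !h=t\,!\mathsf{step}\ \mathsf{in}\\ &!\big(\mathsf{out}\,(h\,(q_0,\ g(\square,z),\ \lambda x.x))\big)\big).\end{aligned}$$

Here $m$ is instantiated at Str, $s$ at $\mathrm{Sym}\otimes\beta$, and $t$ at Conf. We generalize $\alpha$ just outside $\lambda!f_0$, and $\beta$ just outside $\lambda!z$. Neither is free in the context at that point.

Suppose the numeral and the memory size both exceed $|w|+1$ plus the running time. Then the machine halts, and distinct cells that it uses remain distinct on the circular tape. So $\mathsf{run}$ returns the Church word of its output.

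### Counting depths

The usual terms give addition and multiplication of type $\mathrm{Nat}\multimap\mathrm{Nat}\multimap\mathrm{Nat}$, length of type $\mathrm{Str}\multimap\mathrm{Nat}$, and prefixing $\mathsf{cons}_a:\mathrm{Str}\multimap\mathrm{Str}$. Thus $w\mapsto p(|w|)$ has type $!\mathrm{Str}\multimap{!}\mathrm{Nat}$.

The term $\mathsf{exp}=\mathsf{iter}(\mathsf{mult}\ 2,1):\mathrm{Nat}\multimap{!}\mathrm{Nat}$ computes $m\mapsto2^m$. Composing the polynomial with $k-1$ lifts of $\mathsf{exp}$ gives

$$b:{!}\mathrm{Str}\multimap{!^k}\mathrm{Nat},\qquad w\mapsto E_{k-1}(p(|w|)).$$

This is where $k\ge1$ is used.

The term $\lambda s.\,\mathsf{let}\ !g=s\,!\mathsf{cons}_0\,!\mathsf{cons}_1\ \mathsf{in}\ !(g\,\varepsilon)$ computes the identity at type $\mathrm{Str}\multimap{!}\mathrm{Str}$. Its lifts compose to an identity $\mathsf{up}:{!}\mathrm{Str}\multimap{!^{k+1}}\mathrm{Str}$. Now take

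$$\lambda!w.\ \mathsf{run}^{(k+1)}\ (\mathsf{up}\,!w)\ \big(\mathsf{exp}^{(k)}(b\,!w)\big)\ \big(\mathsf{alloc}^{(k)}(b\,!w)\big).$$

This term has type $!\mathrm{Str}\multimap{!^{k+1}}\mathrm{Str}$. Its clock and its memory size are both $E_k(p(|w|))$, so it computes the given function.

For a language, let the machine print one bit. Compose with the $(k+1)$-fold lift of

$$\lambda s.\ \mathsf{let}\ !g=s\ !(\lambda x.\mathsf{false})\ !(\lambda x.\mathsf{true})\ \mathsf{in}\ !(g\ \mathsf{false})\ :\ \mathrm{Str}\multimap{!}\mathrm{Bool}.$$

The result decides the language at type $!\mathrm{Str}\multimap{!^{k+2}}\mathrm{Bool}$. ∎

Since EAλ terms give EAL₂ proofs, the same construction removes the fixpoints from Baillot's original characterization for every $k\ge1$.
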